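\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Extension and convergence of mean curvature flow]{A short proof of the extension and convergence theorems for mean curvature flow in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 53C40}
\keywords{Mean curvature flow, higher codimension, tracefree second fundamental form, integral pinching, round point}

\begin{abstract}
We give a short proof of the extension theorem and the two convergence theorems of Liu, Xu, Ye and Zhao for the mean curvature flow in arbitrary codimension. It uses neither Moser iteration nor a compactness theorem for flows. It also gives more: a closed $n$-dimensional submanifold of $\R^{n+d}$ shrinks to a round point if the $L^n$-norm of its tracefree second fundamental form is less than a constant depending only on $n$. This answers a question of the same authors.
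\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq2$, and let $N^{n+d}$ be a Riemannian manifold. A mean curvature flow is a smooth family of immersions $F:M\times[0,T)\to N$ with
\begin{equation*}
\frac{\partial}{\partial t}F(x,t)=H(x,t),
\end{equation*}
where $H$ is the mean curvature vector of $F_t=F(\cdot,t)$. We write $M_t$ for the submanifold at time $t$, $g$ for its metric, $A$ for its second fundamental form, and $\Ao=A-\frac1n g\otimes H$. We say that $F_0:M\to\R^{n+d}$ \emph{shrinks to a round point} if the following hold: the unique flow starting from $F_0$ has a finite maximal time $T$; the maps $F_t$ tend uniformly to a point $x$ as $t\to T$; and $(F_t-x)/\sqrt{2n(T-t)}$ tends in $C^\infty$ to an embedding onto the unit sphere of an $(n+1)$-dimensional subspace.

Huisken \cite{H} proved that uniformly convex closed hypersurfaces shrink to round points, and Andrews and Baker \cite{AB} did the same in every codimension under a pointwise pinching condition. Integral criteria for continuing a flow of hypersurfaces were found by Le and \v{S}e\v{s}um \cite{LS} and by Xu, Ye and Zhao \cite{XYZ1,XYZ2}. Building on these works, Liu, Xu, Ye and Zhao \cite{LXYZ} proved the next three theorems for $n\geq3$. As in their paper, \emph{bounded geometry} means bounded sectional curvature and a positive lower bound for the injectivity radius. Nothing is assumed about derivatives of the curvature.

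\begin{theorem}\label{extension}
Let $F:M\times[0,T)\to N$ be a mean curvature flow, where $T<\infty$ and $N$ has bounded geometry. Assume that

\textup{(i)} $|A|^2\leq a|H|^2+b$ on $M\times[0,T)$ for some constants $a,b>0$;

\textup{(ii)} $\int_0^T\int_{M_t}|H|^\alpha\,d\mu_t\,dt<\infty$ for some $\alpha\geq n+2$.

\noindent Then the flow continues smoothly beyond $T$.
\end{theorem}

\begin{theorem}\label{conv-A}
Let $F_0:M\to\R^{n+d}$ be an immersion and let $p>1$. There is $C_1>0$, depending only on $n$, $p$, $\Vol(M_0)$ and $\|A\|_{n+2}$, such that $F_0$ shrinks to a round point if $\|\Ao\|_p<C_1$.
\end{theorem}

\begin{theorem}\label{conv-H}
Let $F_0:M\to\R^{n+d}$ be an immersion and let $p>n$. There is $C_2>0$, depending only on $n$, $p$, $\Vol(M_0)$ and $\|H\|_{n+2}$, such that $F_0$ shrinks to a round point if $\|\Ao\|_p<C_2$.
\end{theorem}

We prove all three for $n\geq2$. The last two follow by H\"older's inequality from a scale-invariant statement, which was posed as Open Problem 5.2 in the arXiv version of \cite{LXYZ}.

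\begin{theorem}\label{conv}
For each $n\geq2$ there is $D(n)>0$ such that, in any codimension $d$, every immersion $F_0:M^n\to\R^{n+d}$ with $\|\Ao\|_n<D(n)$ shrinks to a round point.
\end{theorem}

The limiting embedding then yields a differentiable sphere theorem. Its topological counterpart is due to Shiohama and Xu \cite{SX}.

\begin{coro}
If $M^n$ admits an immersion in $\R^{n+d}$ with $\|\Ao\|_n<D(n)$, then $M$ is diffeomorphic to the standard sphere.
\end{coro}

The proof in \cite{LXYZ} controls several integral norms on a short time interval and converts them into pointwise bounds by repeated Moser iteration. It also needs a blow-up limit, a diameter estimate and a lower bound for the total mean curvature. We instead follow the flow up to its singular time and use two facts.

First, if $S$ is $A$ or $\Ao$ and $\iint|S|^{n+2}$ is finite, then $S$ is negligible compared with $\max|A|$ at suitable times near the singular time. The reason is simply that a Lipschitz function with small integral is small. For $S=A$ this is absurd, which proves Theorem \ref{extension}. For $S=\Ao$ it forces pointwise pinching.

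Second, in the evolution of $\int|\Ao|^n$, the term containing $|H|^2$ is cancelled by the decrease of the volume form. As a result, this integral is nonincreasing once it is small, and it bounds $\iint|\Ao|^{n+2}$.

Several of the ideas have predecessors. The closest is the work of Lei, Xu and Zhao \cite{LXZ}, who used the smallness of $\int|\Ao|^n$ along the flow to classify ancient solutions; we claim no priority for the differential inequality satisfied by this integral. Rescaling at a curvature maximum to exploit the invariance of $\iint|A|^{n+2}$ is the method of \cite{LS,XYZ1}, and our first fact is a version of it in which no limit flow is formed. Obtaining a Poincar\'e-type inequality by commuting derivatives, and combining a gradient bound with Myers' theorem, are devices from \cite{H}. Flows with small $L^2$-norm of $\Ao$ were studied by Kuwert and Sch\"atzle \cite{KS} for the Willmore flow and by Lin and \v{S}e\v{s}um \cite{LinS} for the mean curvature flow of hypersurfaces. Like \cite{LXYZ}, we finish with the pointwise theorem of Andrews and Baker. No result of \cite{LXYZ} is used.

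Section 2 states the standard results that we quote. Section 3 proves the first fact and Theorem \ref{extension}. Section 4 proves the second fact and the convergence theorems. Section 5 raises a question about the constant $D(n)$.

\section{Preliminaries}

We work in local orthonormal frames and sum over repeated Latin indices. Thus $A_{ij}$ and $\Ao_{ij}$ are normal vectors, while $A^\alpha$ and $\Ao^\alpha$ are the symmetric matrices belonging to the $\alpha$-th normal direction. We have $|A|^2=|\Ao|^2+\frac1n|H|^2$. The letter $C$ denotes constants depending only on $n$, and $O(f)$ denotes a tensor of norm at most $Cf$. Sums over normal indices are estimated by the Cauchy--Schwarz inequality, so $d$ does not enter these constants.

Let $N=\R^{n+d}$. Substituting $A=\Ao+\frac1n g\otimes H$ in the Gauss, Ricci and Codazzi equations gives
\begin{gather}
R_{ijkl}=\frac{|H|^2}{n^2}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})+O(|H||\Ao|+|\Ao|^2),\qquad R^\perp=O(|\Ao|^2),\label{gauss}\\
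(n-1)\nabla_iH=n\nabla_k\Ao_{ik}.\label{codazzi}
\end{gather}
Along a flow in $\R^{n+d}$ one has (see \cite{AB})
\begin{align}
(\partial_t-\Delta)|A|^2&=-2|\nabla A|^2+2\sum_{\alpha,\beta}\Big(\langle A^\alpha,A^\beta\rangle^2+\big|[A^\alpha,A^\beta]\big|^2\Big),\label{evoA}\\
(\partial_t-\Delta)|H|^2&=-2|\nabla H|^2+2\sum_{i,j}\langle H,A_{ij}\rangle^2.\label{evoH}
\end{align}

In any complete $N$, the flow exists uniquely for a short time and satisfies $\partial_t\,d\mu_t=-|H|^2d\mu_t$. If $|A|$ is bounded on $M\times[0,T)$ with $T<\infty$, then the flow continues beyond $T$. See \cite{Sm} for these facts. We also need the usual consequences of a curvature bound.

\begin{lemma}[see \cite{CY}]\label{standard}
Let $F:M\times[-1,0]\to N$ be a mean curvature flow with $|A|\leq1$. Assume that $N$ has sectional curvature $|K_N|\leq1$ and injectivity radius at least $1$, and that its curvature tensor satisfies $|\bar\nabla^j\bar R|\leq1$ for $j=1,2,3$ within distance $n+2$ of the image of $F$. Then for $t\in[-\frac12,0]$ and $S\in\{A,\Ao\}$,
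\begin{equation*}
|\nabla^2S|+\big|\nabla|S|^2\big|+\big|\partial_t|S|^2\big|\leq L,
\end{equation*}
and every intrinsic ball of radius $r>0$ in $M_t$ has volume at least $\nu(r)>0$. The constant $L\geq1$ and the function $\nu$ depend only on $n$ and $d$.
\end{lemma}

Indeed, the bounds for $\nabla A$ and $\nabla^2A$ are the interior estimates of \cite[Theorem 3.2]{CY}. The time derivative is then bounded by the evolution equation $\nabla_tA=\Delta A+A*A*A+\bar R*A+\bar\nabla\bar R$, written here schematically. The volume bound follows by comparison from the Gauss equation and the lower bound for the injectivity radius of $M_t$ in \cite[Theorem 2.1]{CY}.

\begin{lemma}[\cite{MS}]\label{sobolev}
If $M^n$ is immersed in $\R^{n+d}$ and $f\geq0$ is a $C^1$ function on $M$, then
\begin{equation*}
\Big(\int_M f^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\leq C\int_M\big(|\nabla f|+|H|f\big)d\mu.
\end{equation*}
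\end{lemma}

\begin{theorem}[\cite{AB}]\label{AB}
An immersion $M^n\to\R^{n+d}$ shrinks to a round point if, at every point, $H\neq0$ and $|A|^2\leq\min\{\frac4{3n},\frac1{n-1}\}|H|^2$.
\end{theorem}

All that matters about the last constant is that it exceeds $\frac1n$.

\section{The extension of the flow}

In this section $N$ has bounded geometry, hence is complete, and $F:M\times[0,T)\to N$ is a mean curvature flow with $T<\infty$. The first lemma, which is needed only for a curved ambient space, lets us bound the derivatives of $\bar R$ near the flow.

\begin{lemma}\label{compact}
The image of $F$ lies in a compact subset of $N$.
\end{lemma}

\begin{proof}
After scaling, $|K_N|\leq1$ and the injectivity radius is at least $2$. Fix $s\in[0,T)$ with $T-s<\frac1{3n}$, and let $q\in N$ have distance at least $1$ from $M_s$. On the unit ball about $q$ the function $\rho=\dist(q,\cdot)^2$ is smooth, and by comparison the eigenvalues of its Hessian are at most $2\coth1<3$. So for $t\geq s$ the function $\varphi=\rho\circ F+3n(t-s)$ satisfies
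\begin{equation*}
(\partial_t-\Delta)\varphi=3n-\operatorname{tr}_{M_t}\bar\nabla^2\rho>0\qquad\text{wherever }\varphi<1.
\end{equation*}
Since $\varphi\geq1$ at time $s$, the minimum principle gives $\varphi\geq1$ on $M\times[s,T)$. Hence $q\notin M_t$ for $t\in[s,T)$. The flow therefore stays within distance $1$ of $M_s$ after time $s$.
\end{proof}

Suppose now that the flow does not continue beyond $T$, so that $|A|$ is unbounded. For large $\lambda$, let $t_\lambda$ be the first time at which $\max_M|A|=\lambda$. Then $t_\lambda\to T$ as $\lambda\to\infty$. Multiply the metric of $N$ by $\lambda^2$ and consider the rescaled flow
\begin{equation*}
F^\lambda(\cdot,s)=F(\cdot,t_\lambda+\lambda^{-2}s),\qquad s\in[-1,0].
\end{equation*}
Its geometric quantities carry a subscript $\lambda$. By construction
\begin{equation}\label{normal}
|A_\lambda|\leq1,\qquad |A_\lambda|(x_\lambda,0)=1\ \text{ for some }x_\lambda\in M.
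\end{equation}
Rescaling multiplies $|\bar\nabla^j\bar R|$ by $\lambda^{-2-j}$ and the injectivity radius by $\lambda$. In view of Lemma \ref{compact}, $F^\lambda$ satisfies the hypotheses of Lemma \ref{standard} for all large $\lambda$.

\begin{prop}\label{small}
Let $S$ be $A$ or $\Ao$. If $\int_0^T\int_{M_t}|S|^{n+2}d\mu_t\,dt<\infty$, then $\max_M|S_\lambda|(\cdot,0)\to0$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and put $r=\delta/(4L)$. Suppose that $|S_\lambda|^2(x,0)\geq\delta$ for some $x$. For each $s\in[-r,0]$, Lemma \ref{standard} gives $|S_\lambda|^2(x,s)\geq3\delta/4$, and then $|S_\lambda|^2(\cdot,s)\geq\delta/2$ on the $g_\lambda(s)$-ball of radius $r$ about $x$. By scale invariance,
\begin{equation*}
r\,\nu(r)\Big(\frac\delta2\Big)^{\frac{n+2}2}\leq\int_{-1}^0\int_M|S_\lambda|^{n+2}d\mu_\lambda\,ds=\int_{t_\lambda-\lambda^{-2}}^{t_\lambda}\int_{M_t}|S|^{n+2}d\mu_t\,dt.
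\end{equation*}
The left side does not depend on $\lambda$, and the right side tends to $0$. So no such $x$ exists when $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Since $\Vol(M_t)\leq\Vol(M_0)$ and $T<\infty$, assumptions (i) and (ii) and H\"older's inequality give $\int_0^T\int_{M_t}|A|^{n+2}d\mu_t\,dt<\infty$. If the flow did not continue, Proposition \ref{small} with $S=A$ would contradict \eqref{normal}.
\end{proof}

\section{The convergence of the flow}

From now on $N=\R^{n+d}$. Put $u=|\Ao|$ and
\begin{equation*}
I=\int_Mu^n\,d\mu,\qquad J=\int_Mu^{n+2}\,d\mu,\qquad G=\int_Mu^{n-2}|\nabla\Ao|^2\,d\mu,
\end{equation*}
where $u^{n-2}=1$ if $n=2$. The following inequality concerns a single immersion. Its point is that $H$ does not appear.

\begin{lemma}\label{static}
There is $c=c(n)>0$ such that $J\leq c\,I^{2/n}(G+J)$.
\end{lemma}

\begin{proof}
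Let $P=\int_M|H|^2u^n\,d\mu$. By the Ricci identity, \eqref{gauss} and $\Ao_{kk}=0$,
\begin{align*}
\nabla_k\nabla_i\Ao_{jk}-\nabla_i\nabla_k\Ao_{jk}
&=R_{iklk}\Ao_{jl}-R_{ikjl}\Ao_{kl}+O(|R^\perp|u)\\
&=\frac{|H|^2}n\Ao_{ij}+O(|H|u^2+u^3).
\end{align*}
Take the inner product with $u^{n-2}\Ao_{ij}$ and integrate over $M$. The tensor $u^{n-2}\Ao$ is $C^1$, with $|\nabla(u^{n-2}\Ao)|\leq(n-1)u^{n-2}|\nabla\Ao|$. So one integration by parts bounds the left side by $CG$. Therefore
\begin{equation*}
\frac Pn\leq CG+C\int_M\big(|H|u^{n+1}+u^{n+2}\big)d\mu\leq\frac P{2n}+C(G+J),
\end{equation*}
that is,
\begin{equation}\label{poincare}
P\leq C(G+J).
\end{equation}

Next apply Lemma \ref{sobolev} to $f=u^\gamma$ with $\gamma=(n+2)(n-1)/n\geq2$. We have
\begin{equation*}
|\nabla f|+|H|f\leq\gamma\,u^{\gamma-\frac n2}\big(u^{\frac n2-1}|\nabla\Ao|+|H|u^{\frac n2}\big),\qquad 2\gamma-n=\tfrac2n\cdot n+\tfrac{n-2}n\cdot(n+2).
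\end{equation*}
The Cauchy--Schwarz and H\"older inequalities now give
\begin{equation*}
J^{\frac{2(n-1)}n}\leq C(G+P)\int_Mu^{2\gamma-n}d\mu\leq C(G+P)\,I^{\frac2n}J^{\frac{n-2}n}.
\end{equation*}
Hence $J\leq CI^{2/n}(G+P)$, and \eqref{poincare} completes the proof.
\end{proof}

Define $D(n)=(11c)^{-1/2}$.

\begin{prop}\label{monotone}
Let $F:M\times[0,T)\to\R^{n+d}$ be a mean curvature flow with $\|\Ao\|_n<D(n)$ at $t=0$. Then $I(t)$ is nonincreasing, and
\begin{equation*}
5n\int_0^T\int_{M_t}|\Ao|^{n+2}d\mu_t\,dt\leq I(0).
\end{equation*}
\end{prop}

\begin{proof}
Subtract $\frac1n$ times \eqref{evoH} from \eqref{evoA}. Since $\langle A^\alpha,A^\beta\rangle=\langle\Ao^\alpha,\Ao^\beta\rangle+\frac1nH^\alpha H^\beta$ and $[A^\alpha,A^\beta]=[\Ao^\alpha,\Ao^\beta]$, the terms in $|H|^4$ cancel, and
\begin{align*}
(\partial_t-\Delta)u^2
&=-2|\nabla\Ao|^2+\frac2n\sum_{i,j}\langle H,\Ao_{ij}\rangle^2+2\sum_{\alpha,\beta}\Big(\langle\Ao^\alpha,\Ao^\beta\rangle^2+\big|[\Ao^\alpha,\Ao^\beta]\big|^2\Big)\\
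&\leq-2|\nabla\Ao|^2+\frac2n|H|^2u^2+10u^4.
\end{align*}
The function $u^n=(u^2)^{n/2}$ is $C^1$ and $u^{n-2}$ is Lipschitz. Integration by parts gives $\int_Mu^{n-2}\Delta u^2\,d\mu_t\leq0$. Consequently
\begin{equation*}
I'=\int_M\Big(\frac n2u^{n-2}\,\partial_tu^2-|H|^2u^n\Big)d\mu_t\leq-nG+5nJ,
\end{equation*}
because the two terms in $|H|^2u^n$ cancel exactly.

As long as $I\leq D(n)^n$, Lemma \ref{static} gives $11J\leq G+J$. Then $G\geq10J$, and so
\begin{equation*}
I'\leq-5nJ\leq0.
\end{equation*}
Since $I(0)<D(n)^n$, the value $D(n)^n$ is never reached. The last inequality therefore holds on all of $[0,T)$, and we integrate it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
The maximal time $T$ is finite, by the maximum principle and $(\partial_t-\Delta)|F|^2=-2n$. Consider the rescaled flows of Section 3 at $s=0$. Propositions \ref{monotone} and \ref{small} give
\begin{equation*}
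\delta_\lambda:=\max_M|\Ao_\lambda|\to0.
\end{equation*}
By Lemma \ref{standard}, $|\nabla^2\Ao_\lambda|\leq L$. Taylor's formula, in a parallel frame along the geodesic with unit initial velocity $v$, yields
\begin{equation*}
|\nabla_v\Ao_\lambda|\leq\frac{2\delta_\lambda}h+\frac{Lh}2\qquad\text{for every }h>0.
\end{equation*}
Thus $\max_M|\nabla\Ao_\lambda|\to0$, and \eqref{codazzi} gives $\max_M|\nabla H_\lambda|\to0$.

At the point $x_\lambda$ of \eqref{normal} we have $|H_\lambda|^2=n(1-|\Ao_\lambda|^2)\to n$. Hence $|H_\lambda|^2\to n$ uniformly on the intrinsic ball $B_\lambda$ of radius $7\sqrt n$ about $x_\lambda$. By \eqref{gauss}, the sectional curvatures on $B_\lambda$ tend uniformly to $\frac1n$, so they exceed $\frac1{4n}$ for large $\lambda$. By the Bonnet--Myers argument, no geodesic in $B_\lambda$ of length greater than $2\pi\sqrt n$ is minimizing. Since $2\pi<7$ and $M$ is connected, $B_\lambda=M$.

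It follows that $H_\lambda$ vanishes nowhere for large $\lambda$, and that $|A_\lambda|^2/|H_\lambda|^2\to\frac1n$ uniformly on $M$. This ratio is scale invariant, so Theorem \ref{AB} applies to $F_{t_\lambda}$ for large $\lambda$. By uniqueness of the flow, $F_0$ shrinks to a round point.
\end{proof}

\begin{proof}[Proof of Theorems \ref{conv-A} and \ref{conv-H}]
If $p\geq n$, then $\|\Ao\|_n\leq\Vol(M_0)^{\frac1n-\frac1p}\|\Ao\|_p$, and we take
\begin{equation*}
C_1=C_2=D(n)\Vol(M_0)^{\frac1p-\frac1n}.
\end{equation*}
If $1<p<n$, define $\theta\in(0,1)$ by $\frac1n=\frac\theta p+\frac{1-\theta}{n+2}$. Then $\|\Ao\|_n\leq\|\Ao\|_p^\theta\|A\|_{n+2}^{1-\theta}$, and we take
\begin{equation*}
C_1=\big(D(n)\|A\|_{n+2}^{\theta-1}\big)^{1/\theta}.
\end{equation*}
In each case $\|\Ao\|_n<D(n)$, so Theorem \ref{conv} applies.
\end{proof}

\begin{remark}
The constant $C_2$ does not in fact depend on $\|H\|_{n+2}$. Also, an upper bound for the volume is enough in the proof above. If $H$ vanishes nowhere, then $\Vol(M_0)\leq(\|H\|_{n+2}/\min|H|)^{n+2}$ and $\|H\|_{n+2}\leq\sqrt n\,\|A\|_{n+2}$. This recovers the variants in \cite{LXYZ} in which $\min|H|$ takes the place of the volume.
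\end{remark}

\section{An open problem}

Our value of $D(n)$ can be computed from the constant in Lemma \ref{sobolev}, but we have made no attempt to optimize it.

\begin{problem}
Find the largest $D(n)$ for which Theorem \ref{conv} holds. Does the best constant in a fixed codimension $d$ depend on $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. \textbf{85} (2010), 357--395.

\bibitem{CY} B.-L. Chen and L. Yin, \emph{Uniqueness and pseudolocality theorems of the mean curvature flow}, Comm. Anal. Geom. \textbf{15} (2007), 435--490; arXiv:math/0703694.

\bibitem{H} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{The Willmore flow with small initial energy}, J. Differential Geom. \textbf{57} (2001), 409--441.

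\bibitem{LS} N. Q. Le and N. \v{S}e\v{s}um, \emph{On the extension of the mean curvature flow}, Math. Z. \textbf{267} (2011), 583--604.

\bibitem{LXZ} L. Lei, H. Xu and E. Zhao, \emph{Ancient solution of mean curvature flow in space forms}, arXiv:1910.05496.

\bibitem{LinS} L. Lin and N. \v{S}e\v{s}um, \emph{Blow-up of the mean curvature at the first singular time of the mean curvature flow}, arXiv:1302.1133.

\bibitem{LXYZ} K. Liu, H. Xu, F. Ye and E. Zhao, \emph{The extension and convergence of mean curvature flow in higher codimension}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2231--2262; arXiv:1104.0971.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem{SX} K. Shiohama and H. Xu, \emph{Rigidity and sphere theorems for submanifolds}, Kyushu J. Math. \textbf{48} (1994), 291--306.

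\bibitem{Sm} K. Smoczyk, \emph{Mean curvature flow in higher codimension: introduction and survey}, in Global Differential Geometry, Springer Proc. Math. \textbf{17}, Springer, 2012, 231--274.

\bibitem{XYZ1} H. Xu, F. Ye and E. Zhao, \emph{Extend mean curvature flow with finite integral curvature}, arXiv:0905.1167.

\bibitem{XYZ2} H. Xu, F. Ye and E. Zhao, \emph{The extension for mean curvature flow with finite integral curvature in Riemannian manifolds}, arXiv:0910.2015.

\end{thebibliography}

\end{document}
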